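\documentclass[reqno]{article}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\la}{\lambda}
\newcommand{\na}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\qed}{\hfill$\square$\medskip}
\renewcommand{\thefootnote}{}

\begin{document}

\title{A Short Proof of the Wang--Xia Inequality for Lower Order Dirichlet Eigenvalues of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\footnotetext{MSC: 35P15; 58C40. Key Words: Ashbaugh--Benguria Conjecture, Isoperimetric Inequality, Eigenvalue Gaps, Dirichlet Problem.}

\begin{abstract}
We give a short, self-contained proof of the isoperimetric inequality of Wang and Xia for the first $n-1$ Dirichlet eigenvalue gaps of a bounded domain in $\R^n$, including the case of equality. It consists of a sign argument for an ordinary differential equation, one integration by parts and Parseval's identity. A brief supplement gives the full Ashbaugh--Benguria conjecture, recently proved by Li, Tang and Zhang.
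\end{abstract}

\section{Introduction}

Given a bounded domain $\Om\subset\R^n$, $n\ge2$, let $0<\la_1<\la_2\le\la_3\le\cdots$ be the eigenvalues, listed with multiplicity, of the fixed membrane problem
\begin{equation}\label{mem}
\Delta u=-\la u\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om .
\end{equation}
Write $j_{\nu,k}$ for the $k$th positive zero of the Bessel function $J_\nu$, and put $\alpha=j_{n/2-1,1}$ and $\beta=j_{n/2,1}$. The unit ball $\B$ has $\la_1=\alpha^2$ and $\la_2=\cdots=\la_{n+1}=\beta^2$. Payne, P\'olya and Weinberger \cite{ppw} conjectured, originally in the plane, that balls are extremal for two ratios:
\begin{equation}\label{ppw}
\frac{\la_2}{\la_1}\le\frac{\beta^2}{\alpha^2},\qquad
\frac{\la_2+\cdots+\la_{n+1}}{\la_1}\le n\,\frac{\beta^2}{\alpha^2}.
\end{equation}
Ashbaugh and Benguria established the first inequality \cite{ab1,ab2}. To our knowledge the second is still open. In \cite{ab3} they proposed an intermediate statement.

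\medskip
{\bf Ashbaugh--Benguria Conjecture.} {\it The eigenvalues of \eqref{mem} obey
\begin{equation}\label{conj}
\frac{\la_1}{\la_2-\la_1}+\cdots+\frac{\la_1}{\la_{n+1}-\la_1}\ge\frac{n}{\beta^2/\alpha^2-1},
\end{equation}
and only balls give equality.}
\medskip

Wang and Xia \cite{wx} obtained the sharp bound with one term fewer. The purpose of this paper is to give a simple proof of their theorem.

\begin{theorem}\label{th1}
If $\Om\subset\R^n$ is a bounded domain with smooth boundary, then
\begin{equation}\label{main}
\frac{\la_1}{\la_2-\la_1}+\cdots+\frac{\la_1}{\la_{n}-\la_1}\ge\frac{n-1}{\beta^2/\alpha^2-1}.
\end{equation}
Equality occurs exactly when $\Om$ is a ball.
\end{theorem}

We know of two earlier proofs. The one in \cite{wx} quotes two results of \cite{ab1}: the bound $|w'|\le w/r$ for a quotient $w$ of Bessel functions, and an integral inequality for the first eigenfunction. Behind these lie spherical rearrangement, Chiti's comparison theorem \cite{ch} and delicate monotonicity properties of Bessel functions. The origin is then chosen by Brouwer's theorem and the axes by a QR-factorization.

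The second proof is due to Li, Tang and Zhang \cite{ltz}, who settled \eqref{conj}. This implies \eqref{main}, because the omitted term is the smallest. Their argument needs two Riccati barriers, an identity for Bessel zeros, a distinction between low and high dimensions, and a matrix estimate. In work on $\la_5/\la_4$, Song and Zhang \cite{sz} refined a radial estimate of \cite{ltz} into an exact identity, which can take the place of rearrangement.

Our proof, in Section 2, assumes no result of these papers, but it owes several ideas to them. The trial functions are those of \cite{ab1}, and the idea of exploiting $|w'|\le w/r$ comes from \cite{wx}. Lemma \ref{lem2} is the identity of \cite[Proposition 3.2]{sz} for the first eigenfunction. The sign argument in Lemma \ref{lem1} is used in \cite{sz} to prove $w'>0$, and a version of it gives the barriers in \cite{ltz}. The simplifications are these:
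\begin{itemize}
\item the same sign argument gives $w'<w/r$ after one differentiation, so no barrier or estimate of Bessel zeros is needed;
\item the identity follows from a single integration by parts, without spherical averaging or approximation;
\item the gaps are bounded through weights read off from Parseval's identity, so no axes have to be chosen.
\end{itemize}
For the origin we use a known minimization argument (see \cite{l}). Smoothness of $\partial\Om$ matters only in the case of equality.

Section 3, which is not needed for Theorem \ref{th1}, shows that the same tools also shorten the proof of \eqref{conj}.

\section{A proof of Theorem 1.1}

We start with the classical facts that will be used. Put $\nu=n/2-1$, $\delta=\beta^2-\alpha^2$ and
\[
z(r)=r^{-\nu}J_\nu(\alpha r),\qquad y(r)=r^{-\nu}J_{\nu+1}(\beta r).
\]
These functions are entire, with $z$ even, $y$ odd and $z(0)>0$. Both are positive on $(0,1)$ and have a simple zero at $1$. They satisfy
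\begin{equation}\label{bes}
z''+\frac{n-1}{r}z'+\alpha^2z=0,\qquad
y''+\frac{n-1}{r}y'+\Big(\beta^2-\frac{n-1}{r^2}\Big)y=0.
\end{equation}
The product formula \cite[\S15.41]{wa} says that $z(r)=z(0)\prod_{k\ge1}(1-a_kr^2)$, where $a_k=\alpha^2/j_{\nu,k}^2\le a_1=1$. Hence
\begin{equation}\label{p}
p(r):=-\frac{2z'(r)}{rz(r)}=\sum_{k\ge1}\frac{4a_k}{1-a_kr^2}
\end{equation}
increases strictly to $+\infty$ on $[0,1)$.

Let $w$ be the constant multiple of $y/z$ with $w(1)=1$. It is odd, analytic on $[-1,1]$ and positive on $(0,1]$. Set $\mu=r^{n-1}z^2$, so that $\mu'/\mu=(n-1)/r-rp$. Then \eqref{bes} gives
\begin{equation}\label{ode}
(\mu w')'=\mu w\Big(\frac{n-1}{r^2}-\delta\Big),\qquad 0<r<1.
\end{equation}

\begin{lemma}\label{lem1}
We have $0<w'<w/r$ on $(0,1)$. Moreover $\delta>n-1$ and $w'(1)=0$.
\end{lemma}

{\it Proof.} Suppose that $N\in C^1[0,1]$ vanishes at both endpoints, and that on $(0,1)$ its derivative is a positive function times a strictly decreasing function $f$. Then $f$ must take both signs. So $N$ first increases and then decreases, and $N>0$ on $(0,1)$.

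This applies to $N=\mu w'$ by \eqref{ode}. It also applies to $N=\mu(w-rw')$, because
\[
\big(\mu(w-rw')\big)'=\mu'w-r(\mu w')'=r\mu w\,(\delta-p).
\]
Thus $0<w'<w/r$. Since $(n-1)/r^2-\delta$ takes negative values on $(0,1)$, we have $\delta>n-1$. Finally, \eqref{ode} divided by $\mu$ shows that $pw'$ is bounded near $1$, so $w'(1)=0$. \qed

Extend $w$ by $1$ for $r>1$. For $x\in\R^n$ write $r=|x|$ and $\theta=x/r$, and let $\Phi(x)=w(r)\theta$. This map is bounded and Lipschitz. For a unit vector $e$,
\begin{equation}\label{grad}
|\na\ip{\Phi}{e}|^2=w'^2\ip{\theta}{e}^2+\frac{w^2}{r^2}\big(1-\ip{\theta}{e}^2\big),
\qquad |\na\Phi|^2=w'^2+(n-1)\frac{w^2}{r^2}.
\end{equation}
Lemma \ref{lem1} therefore yields
\begin{equation}\label{dir}
|\na\ip{\Phi}{e}|^2\le\frac{w^2}{r^2}\le\frac{|\na\Phi|^2}{n-1}.
\end{equation}

Since \eqref{main} is invariant under dilations, we assume that $\la_1=\alpha^2$. Let $\{u_j\}$ be an orthonormal basis of eigenfunctions of \eqref{mem}, with $u:=u_1>0$ in $\Om$. Extend them by zero, so that $u\in H^1(\R^n)\cap C(\R^n)$. Integrals are taken over $\R^n$ unless a region is shown. If $\phi$ is bounded and Lipschitz, then $\phi u\in H_0^1(\Om)$ and
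\begin{equation}\label{weak}
\int\ip{\na u}{\na(\phi u)}=\alpha^2\int\phi u^2 .
\end{equation}
Define
\[
G=\int|\Phi|^2u^2,\qquad T=\int|\na\Phi|^2u^2,\qquad \rho=1-w^2,\qquad X=\frac{\na z}{z}\ \text{ in }\B,
\]
where $z$ and $\rho$ are regarded as radial functions of $x$.

\begin{lemma}\label{lem2}
For any position of the origin,
\begin{equation}\label{id}
\delta G-T=\int_{\B}\rho\,|\na u-uX|^2+\int_{\R^n\setminus\B}\Big(\delta-\frac{n-1}{r^2}\Big)u^2 .
\end{equation}
In particular $T\le\delta G$, and equality forces $\Om=\B$.
\end{lemma}

{\it Proof.} By Lemma \ref{lem1}, $\rho$ is positive in $\B$ and vanishes to second order on $\partial\B$, where $z$ vanishes to first order. So $\rho|X|^2$ is bounded, and the field $Y=\frac12\na\rho+\rho X$ is smooth on $\overline{\B}$ and zero on $\partial\B$. Expanding the square,
\[
\rho\,|\na u-uX|^2=\ip{\na u}{\na(\rho u)}-\ip{Y}{\na(u^2)}+\rho|X|^2u^2 .
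\]
We integrate over $\B$, using \eqref{weak} for the first term and integrating the second by parts:
\[
\int_{\B}\rho\,|\na u-uX|^2=\int_{\B}\big(\alpha^2\rho+\operatorname{div}Y+\rho|X|^2\big)u^2 .
\]
Now $\operatorname{div}X+|X|^2=\Delta z/z=-\alpha^2$. By \eqref{ode} and \eqref{grad}, the coefficient of $u^2$ is therefore
\[
\tfrac12\Delta\rho+\ip{X}{\na\rho}=-\frac{(\mu ww')'}{\mu}=\delta|\Phi|^2-|\na\Phi|^2 .
\]
Outside $\B$ we have $\delta|\Phi|^2-|\na\Phi|^2=\delta-(n-1)/r^2$. This proves \eqref{id}.

As $\delta>n-1$, both terms on the right of \eqref{id} are nonnegative. If both vanish, then $u=0$ outside $\B$ and $u/z$ is constant in $\B$. Hence $\Om=\{u>0\}=\B$. \qed

{\it Proof of Theorem \ref{th1}.} Let $W(t)=\int_0^tw$. The function $a\mapsto\int W(|x-a|)u^2\,dx$ tends to infinity with $|a|$, and its gradient is $-\int\Phi(x-a)u^2\,dx$. Place the origin at one of its minimum points. Then the vectors
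\[
b_j=\int\Phi\,u\,u_j\in\R^n
\]
satisfy $b_1=0$. Write $\gamma_j=\la_j-\la_1$.

For a unit vector $e$ let $\phi=\ip{\Phi}{e}$. We have $|\na(\phi u)|^2=\ip{\na u}{\na(\phi^2u)}+|\na\phi|^2u^2$. Expanding $\phi u$ in eigenfunctions and using \eqref{weak}, we obtain the standard sum rules
\begin{equation}\label{sum}
\sum_{j\ge2}\ip{b_j}{e}^2=\int\phi^2u^2,\qquad
\sum_{j\ge2}\gamma_j\ip{b_j}{e}^2=\int|\na\phi|^2u^2 .
\end{equation}
Summation over an orthonormal basis of $\R^n$ gives $\sum|b_j|^2=G$ and $\sum\gamma_j|b_j|^2=T$. Taking instead $e$ parallel to $b_j$ and using \eqref{dir} gives $\gamma_j|b_j|^2\le T/(n-1)$. Thus the weights $t_j=(n-1)\gamma_j|b_j|^2/T$, $j\ge2$, lie in $[0,1]$ and have sum $n-1$. By Lemma \ref{lem2} and the ordering of the $\gamma_j$,
\begin{align*}
\frac{n-1}{\delta}\le\frac{(n-1)G}{T}=\sum_{j\ge2}\frac{t_j}{\gamma_j}
&=\frac{n-1}{\gamma_n}+\sum_{j\ge2}t_j\Big(\frac1{\gamma_j}-\frac1{\gamma_n}\Big)\\
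&\le\frac{n-1}{\gamma_n}+\sum_{j=2}^n\Big(\frac1{\gamma_j}-\frac1{\gamma_n}\Big)=\sum_{j=2}^n\frac1{\gamma_j}.
\end{align*}
Multiplication by $\la_1=\alpha^2$ gives \eqref{main}. Equality requires $T=\delta G$, and then $\Om$ is a ball by Lemma \ref{lem2}. Conversely, the eigenvalues of a ball give equality. \qed

\section{The last term of the Ashbaugh--Benguria conjecture}

With the tools of Section 2 one can also recover the theorem of Li, Tang and Zhang, which we state for smooth domains.

\begin{theorem}[\cite{ltz}]\label{th2}
Under the hypotheses of Theorem \ref{th1}, inequality \eqref{conj} holds. Equality occurs exactly when $\Om$ is a ball.
\end{theorem}

We follow the plan of \cite{ltz}, which rests on a pointwise bound for
\[
E=w'^2+w^2-\frac{w^2}{r^2}.
\]
The bound below is slightly weaker than theirs but suffices. The estimate $rw'/w>1-r^2$ and the case $E\le0$ are adapted from their paper. The new point is the monotonicity of $w'^2+(n+3)w^2$, which replaces their upper barrier, the identity for Bessel zeros and the distinction of dimensions.

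\begin{lemma}\label{lem3}
On $(0,1)$ we have $r^2E^2<(n+2)\,w^2\rho$.
\end{lemma}

{\it Proof.} Let $F=re^{-r^2/2}$ and $N=\mu(w'F-wF')$. By \eqref{ode},
\[
N'=\mu wF\,\big(n+2-\delta-r^2+(1-r^2)p\big).
\]
The last factor is strictly decreasing by \eqref{p}. As in Lemma \ref{lem1}, it follows that $N>0$ on $(0,1)$ and that this factor is positive at $r=0$. By \eqref{bes}, $p(0)=2\alpha^2/n$. The Rayleigh quotient of $1-|x|^2$ on $\B$ gives $\alpha^2\le n(n+4)/2$. With $q=rw'/w$, we conclude that
\begin{equation}\label{bar}
1-r^2<q<1,\qquad w^2\le r^2e^{1-r^2},\qquad \delta<n+2+p(0)\le2n+6 .
\end{equation}
Here the middle inequality holds because $w/F$ increases.

Next, \eqref{ode} can be written as
\[
-\frac{w''}{w}=\delta-(n-1)\frac{1-q}{r^2}-pq .
\]
The right side is affine in $q$. At $q=1$ it equals $\delta-p<n+2$. At $q=1-r^2$ it is at most $\delta-(n-1)-4<n+3$, since $(1-r^2)p\ge4$. So $w''+(n+3)w>0$, and $w'^2+(n+3)w^2$ increases strictly to its value $n+3$ at $r=1$. That is, $w'^2<(n+3)\rho$.

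Suppose that $E>0$. Since $w/r$ decreases, $w\ge r$, and so $E\le w'^2-\rho<(n+2)\rho$. Also $E\le w'^2\le w^2/r^2$. The product of these two bounds is the assertion.

Suppose that $E\le0$, and put $\xi=1-r^2$. Then $|E|\le w^2\xi/r^2$, while \eqref{bar} gives
\[
\frac{r^2\rho}{w^2}\ge e^{-\xi}-1+\xi\ge\frac{\xi^2}{3}.
\]
Hence $r^2E^2\le3w^2\rho$. \qed

{\it Proof of Theorem \ref{th2}.} Keep the normalization and the origin of Section 2. As in \cite{wx}, use the Gram--Schmidt process to choose an orthonormal basis $e_1,\dots,e_n$ with $\ip{b_j}{e_k}=0$ for $j\le k$. Let
\[
M_k=\int\ip{\Phi}{e_k}^2u^2,\qquad K_k=\int|\na\ip{\Phi}{e_k}|^2u^2 .
\]
By \eqref{sum}, $K_k\ge\gamma_{k+1}M_k>0$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{cs}
\sum_{k=1}^n\frac1{\gamma_{k+1}}\ge\sum_{k=1}^n\frac{M_k}{K_k}\ge\frac{G^2}{\sum_kM_kK_k}.
\end{equation}
Put $c_k=M_k-G/n$, $c=(c_1,\dots,c_n)$ and $\sigma(\theta)=\sum_kc_k\ip{\theta}{e_k}^2$. We have $\sum c_k=0$ and $\int w^2\sigma u^2=|c|^2$, so \eqref{grad} yields
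\begin{equation}\label{mk}
\sum_kM_kK_k=\frac{GT}{n}+\sum_kc_kK_k=\frac{GT}{n}-|c|^2+\int E\sigma u^2 .
\end{equation}

The function $\sigma$ is a spherical harmonic of degree two on $S=\partial\B$. Thus $\Delta_S\sigma=-2n\sigma$. Moreover $|\sigma|\le|c|$ and
\[
|\na_S\sigma|^2=4\Big(\sum_kc_k^2\ip{\theta}{e_k}^2-\sigma^2\Big)\le\big(\max_kc_k-\min_kc_k\big)^2\le2|c|^2 .
\]
Since $X$ is radial, for almost every $r<1$ the function $\theta\mapsto u(r\theta)$ satisfies
\[
\Big|\int_S\sigma u^2\Big|=\frac1n\Big|\int_Su\ip{\na_S\sigma}{\na_Su}\Big|\le\frac{\sqrt2\,|c|}{n}\int_Sr\,u\,|\na u-uX| .
\]
In $\B$, Lemma \ref{lem3} gives $r|E|<\sqrt{2n\rho}\,w$. Outside $\B$ we have $w=1$ and $E=1-r^{-2}$, so
\[
\frac n4E^2\le(n-1)E<\delta-\frac{n-1}{r^2}.
\]
Let $h\ge0$ be the square root of the integrand on the right of \eqref{id}, in $\B$ and in its complement. Then $\int h^2=\delta G-T$, and the preceding estimates combine to give
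\begin{equation}\label{fin}
\int E\sigma u^2\le\frac{2|c|}{\sqrt n}\int wuh\le|c|^2+\frac Gn(\delta G-T).
\end{equation}
By \eqref{mk}, $\sum M_kK_k\le\delta G^2/n$. Now \eqref{cs} gives \eqref{conj}.

If $T<\delta G$, one of the inequalities in \eqref{fin} is strict. Indeed, the first is strict when the middle term is positive, because the pointwise bounds on $E$ are strict, and the second is strict otherwise. So equality in \eqref{conj} forces $T=\delta G$, and $\Om$ is a ball by Lemma \ref{lem2}. Conversely, every ball gives equality. \qed

\end{document}
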